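\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lvl}{lvl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pth}{path}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\bs}{\mathbf s}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}

\begin{document}

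\title{An optimal reduction of constraint problems to digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'in, Deli\'c, Jackson and Niven associated with every finite structure $\A$ a digraph $\D(\A)$ that has a logspace equivalent constraint satisfaction problem and shares many linear idempotent Maltsev conditions with $\A$. We determine exactly which of these conditions pass to $\D(\A)$. Holding in the zigzag turns out not to be enough. However, a finite condition lost by $\D$ is lost by every translation to digraphs that pp-interprets the original template. We also replace logspace by first order equivalence. The digraph $\D(\A)$ achieves this when equality is a relation of $\A$. A different digraph achieves it for all templates, and in that generality some Maltsev conditions must be given up.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Feder and Vardi \cite{FV} showed that the constraint satisfaction problem (CSP) over any finite template is polynomial time equivalent to the CSP over a digraph. Their dichotomy conjecture has since been proved by Bulatov \cite{Bul} and Zhuk \cite{Zhuk}. Finer questions about CSPs are phrased in terms of weaker reductions and of identities satisfied by polymorphisms, and by Barto, Opr\v sal and Pinsker \cite{BOP} the identities that matter for a core template are the linear idempotent ones. It is natural to ask how much of this information survives the passage to digraphs.

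Some of it does not: Kazda \cite{Kaz} proved that a digraph with a Maltsev polymorphism has a majority polymorphism. A great deal of it does, by the following theorem of Bul\'in, Deli\'c, Jackson and Niven \cite{BDJN}. For each finite structure $\A$ they construct a digraph $\D(\A)$ with a logspace equivalent CSP, which is a core exactly when $\A$ is. The two structures agree on every linear idempotent set of identities $\Sigma$ such that
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{$\Sigma$ holds in the zigzag $\bullet\to\bullet\leftarrow\bullet\to\bullet$, and each identity of $\Sigma$ is balanced or has at most two variables.}
\end{equation}
Jackson, Kowalski and Niven \cite{JKN} showed that a small change to the construction destroys several of these properties, and Brakensiek and Guruswami \cite{BG} carried the Feder--Vardi reduction over to promise problems. We know of no preservation theorem that goes beyond $(*)$.

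Two problems were left open in \cite[Section~7]{BDJN}. The first is to characterize the linear idempotent conditions preserved by $\D$, and in particular to decide whether they are just those holding in the zigzag. The second is to find a translation to digraphs with first order reductions in both directions. We solve both. We also show that the class of finite conditions preserved by $\D$ cannot be enlarged by any translation that pp-interprets the template.

The obstruction to preservation is a term that behaves like a Maltsev operation in one of its variables, the other variables serving as parameters. To prove that it obstructs other translations as well, we establish a version of Kazda's theorem with parameters.

\subsection*{Organization of the paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:background} collects facts on linear terms, and Section~\ref{sec:D} recalls $\D(\A)$. The identities satisfied by $\D(\A)$ are determined in Section~\ref{sec:preserve}, and optimality is proved in Section~\ref{sec:optimal}. Section~\ref{sec:FO} treats first order reductions. Section~\ref{sec:discussion} contains the counterexample to the zigzag question and the problems that remain.

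\section{The main results}\label{sec:main}

\noindent Throughout, a \emph{template} is a finite structure with at least two elements and with a finite nonempty list of nonempty relations. We write $\A\models\Sigma$ if the symbols of $\Sigma$ can be interpreted by polymorphisms of $\A$ so that the identities hold.

\begin{defi}
Let $\Sigma$ be a linear idempotent set of identities. We call $x$ a \emph{Maltsev variable} of a linear term $g(\bs,x)$ if for some linear term $t(\bs,x,y,z)$ the identities
\begin{equation}\label{eq:maltsev}
t(\bs,x,y,y)\approx g(\bs,x)\approx t(\bs,y,y,x)
\end{equation}
follow from $\Sigma$. Here $\bs$ is a tuple of further variables. The set $\partial\Sigma$ consists of $\Sigma$ together with the identities $g(\bs,x)\approx g(\bs,y)$, for all such $g$ and $x$.
\end{defi}

The definition is modelled on the derivative of Dent, Kearnes and Szendrei \cite{DKS}, which declares a different kind of variable inessential in order to test for congruence modularity. If $\Sigma$ is finite, then $\partial\Sigma$ is finite up to renaming of variables, and can be computed by Lemma~\ref{lem:kelly}.

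\begin{thm}\label{thm:main}
Let $\A$ be a template having equality among its relations.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\CSP(\A)$ has a no instance, then $\CSP(\A)$ and $\CSP(\D(\A))$ are first order equivalent.
\item For every linear idempotent set of identities $\Sigma$,
\[
\D(\A)\models\Sigma\quad\text{if and only if}\quad\A\models\partial\Sigma .
\]
\end{enumerate}
The ``if'' part of \textup{(ii)} holds for all templates.
\end{thm}
\begin{proof}
See Proposition~\ref{prop:FOeq} for (i), and Propositions~\ref{prop:suff} and~\ref{prop:nec} for (ii).
\end{proof}

Adding equality to a template does not change its polymorphisms. Under $(*)$, the new identities in $\partial\Sigma$ already follow from $\Sigma$ (Corollary~\ref{cor:old}), so we recover the preservation theorem of \cite{BDJN}.

\begin{thm}\label{thm:optimal}
For a finite linear idempotent set of identities $\Sigma$, the following are equivalent.
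\begin{enumerate}[label=\textup{(\alph*)}]
\item $\D$ preserves $\Sigma$: for every template $\A$, if $\A\models\Sigma$ then $\D(\A)\models\Sigma$.
\item Every template satisfying $\Sigma$ satisfies $\partial\Sigma$.
\item $\Sigma$ is satisfied by the same templates as some linear idempotent set $\Delta$ from which the identities of $\partial\Delta$ follow.
\item Every core template satisfying $\Sigma$ is pp-interpretable, with parameters, in some finite digraph satisfying $\Sigma$.
\end{enumerate}
These conditions fail for a certain set $\Sigma$ of three-variable identities that holds in the zigzag.
\end{thm}
\begin{proof}
See Subsection~\ref{subsec:optproof} and Proposition~\ref{prop:example}.
\end{proof}

Our last result describes what happens to first order equivalence when equality is not available.

\begin{thm}\label{thm:FO}\hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every template $\A$ there is a finite core digraph whose CSP is first order equivalent to $\CSP(\A)$.
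\item There is a two-element core $\A$, congruence $3$-permutable and without a majority polymorphism, such that no digraph as in \textup{(i)} has both of these properties.
\end{enumerate}
\end{thm}
\begin{proof}
See Subsections~\ref{subsec:omega} and~\ref{subsec:limit}.
\end{proof}

The majority and $3$-permutability identities both satisfy $(*)$. Hence the theorem of \cite{BDJN} becomes false, whatever digraph is used, if ``logspace'' is simply replaced by ``first order''.

\section{Background and definitions}\label{sec:background}

\noindent We use the terminology of \cite{BDJN} for homomorphisms, cores, polymorphisms and primitive positive (pp) formulas. First order reductions are as in Immerman \cite{Imm}, so they may use a built-in order and arithmetic.

A structure $\B$ is \emph{pp-interpretable with parameters} in $\G$ if there is a map from a subset of some power $G^d$ onto $B$ under which the preimages of $B$, of equality and of the relations of $\B$ are pp-definable in $\G$ expanded by singletons. We need only one standard consequence. Each idempotent polymorphism of $\G$ then induces a polymorphism of $\B$, and this assignment preserves all identities, linear or not.

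\subsection{Linear terms}
A term is \emph{linear} if it contains at most one occurrence of an operation symbol. All symbols have positive arity. An identity is \emph{linear} if both sides are, and \emph{balanced} if the same variables occur on both sides. A set of identities $\Delta$ is \emph{idempotent} if it implies $f(x,\dots,x)\approx x$ for every symbol $f$, and \emph{consistent} if it does not imply $x\approx y$. In the rest of this section $\Delta$ is linear, idempotent and consistent.

For a set $X$, let $M_\Delta(X)$ be the set of linear terms with variables from $X$, taken modulo the consequences of $\Delta$. We regard $X$ as a subset of $M_\Delta(X)$. A map $\pi\colon X\to Y$ acts on terms by substitution, giving a map $u\mapsto\pi u$ from $M_\Delta(X)$ to $M_\Delta(Y)$. Any map $\varphi\colon M_\Delta(X)\to X$ that fixes $X$ pointwise defines operations
\begin{equation}\label{eq:ops}
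f^X(x_1,\dots,x_m)=\varphi\bigl(f(x_1,\dots,x_m)\bigr)
\end{equation}
on $X$, and these satisfy $\Delta$.

The \emph{support} $\supp_\Delta u$ is the set of variables $x$ such that $\Delta$ does not imply $u\approx u'$, where $u'$ results from $u$ by replacing $x$ with a new variable. It is contained in the set of variables of every term representing $u$.

\begin{lem}\label{lem:supp}
Let $u\in M_\Delta(X)$ and $\pi,\rho\colon X\to Y$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\pi$ and $\rho$ agree on $\supp_\Delta u$, then $\pi u=\rho u$.
\item The support of $u$ is nonempty, and $u$ is represented by a term whose variables all lie in the support.
\item $\supp_\Delta\pi u\subseteq\pi(\supp_\Delta u)$, with equality if $\pi$ is a bijection.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), change the values of the variables outside the support one at a time. If the support were empty, then (i) and idempotence would give $x\approx u(x,\dots,x)\approx u(y,\dots,y)\approx y$. Applying (i) to a retraction of $X$ onto the support finishes (ii). The inclusion in (iii) follows from (ii). For a bijection, apply the inclusion also to $\pi^{-1}$.
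\end{proof}

The next lemma is a form of Kelly's completeness theorem; see \cite{DKS}.

\begin{lem}\label{lem:kelly}
Let $|X|\ge2$. Two linear terms are equal in $M_\Delta(X)$ if and only if they are joined by a chain of identities, each obtained from a member of $\Delta$ by substituting elements of $X$ for its variables.
\end{lem}
\begin{proof}
Such chains define an equivalence relation $\sim$, and $\sim$-related terms are equal in $M_\Delta(X)$. In particular, distinct variables are unrelated. If $u\not\sim v$, we can therefore choose a map $\varphi$ from the $\sim$-classes to $X$ that fixes the variables and separates $u$ from $v$. Then \eqref{eq:ops} defines a model of $\Delta$ in which $u\approx v$ fails.
\end{proof}

\subsection{Digraphs of terms}
Let $\G=(G;E)$ be a digraph, and let $\sigma,\tau\colon E\to G$ send an edge to its source and its target. The digraph $\M_\Delta(\G)$ has vertex set $M_\Delta(G)$ and an edge $\sigma e\to\tau e$ for each $e\in M_\Delta(E)$. This is an instance of the free structures of \cite{BOP,BBKO}. The operations \eqref{eq:ops} are polymorphisms exactly when $\varphi$ is a homomorphism. Thus $\G\models\Delta$ if and only if some homomorphism $\M_\Delta(\G)\to\G$ fixes $G$ pointwise.

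\begin{lem}\label{lem:nbrs}
If $u$ has an out-neighbour in $\M_\Delta(\G)$, then each element of $\supp_\Delta u$ has an out-neighbour in $\G$. The same is true of in-neighbours.
\end{lem}
\begin{proof}
If $u=\sigma e$, then $\supp_\Delta u\subseteq\sigma(E)$. The other case is symmetric.
\end{proof}

\section{The reduction to digraphs}\label{sec:D}

\noindent We recall the construction from \cite[Section~3]{BDJN}. Let $R\subseteq A^k$ be the product of the relations of $\A$. The structures $\A$ and $(A;R)$ have the same polymorphisms. Put $h=k+2$ and $P=A\times R$.

For $I\subseteq[k]=\{1,\dots,k\}$, the oriented path $\Q_I$ is a concatenation of $h$ segments, numbered $0,\dots,k+1$. Segment $i$ is a single forward edge if $i\in I\cup\{0,k+1\}$, and is a zigzag otherwise. There is a homomorphism $\Q_I\to\Q_{I'}$ exactly when $I\subseteq I'$. To form $\D(\A)$, start with the disjoint union of $A$ and $R$. For each $p=(a,\br)\in P$, join $a$ to $\br$ by a new copy of $\Q_{\{i\mid r_i=a\}}$. We call this copy the \emph{path} $p$, and say that it is \emph{straight at} $i\in[k]$ if $r_i=a$.

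The ends of the segments of $p$ are denoted by $a=p_0,p_1,\dots,p_h=\br$. If $p$ is not straight at $i\in[k]$, then its segment $i$ is
\[
p_i\to\hat p_i\leftarrow\check p_i\to p_{i+1}.
\]
Levels are given by $\lvl p_i=\lvl\check p_i=i$ and $\lvl\hat p_i=i+1$, so every edge raises the level by one. The vertex $\check p_i$ has no in-neighbour, and $\hat p_i$ has no out-neighbour.

A walk of shape $\Q_I$ in $\D(\A)$ must run from $A$ to $R$ inside a single path. Consequently
\begin{equation}\label{eq:walk}
\text{a walk of shape $\Q_{\{i\}}$ leads from $a$ to $\br$}\iff a\in A,\ \br\in R\text{ and }r_i=a.
\end{equation}
It follows that $A$ and $R$ are subuniverses of $\D(\A)$, and that each polymorphism of $\D(\A)$ acts on $R$ as its restriction to $A$ applied coordinatewise. It also follows that $\D(\A)$ pp-defines $\A$.

\section{Preserving Maltsev conditions}\label{sec:preserve}

\subsection{The result}
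In this section $\A$ is a template and $\Sigma$ is a linear idempotent set of identities.

\begin{prop}\label{prop:suff}
If $\A\models\partial\Sigma$, then $\D(\A)\models\Sigma$.
\end{prop}

\begin{prop}\label{prop:nec}
Suppose that some coordinate projection of $R$ is all of $A$, as happens when equality is a relation of $\A$. If $\D(\A)\models\Sigma$, then $\A\models\partial\Sigma$.
\end{prop}

We first record two situations in which $\partial\Sigma$ asks for nothing new.

\begin{cor}\label{cor:old}
If $\Sigma$ satisfies $(*)$, then $\partial\Sigma$ follows from $\Sigma$, and so $\D$ preserves $\Sigma$.
\end{cor}
\begin{proof}
Suppose that \eqref{eq:maltsev} follows from $\Sigma$, so that $g(\bs,x)\approx t(\bs,x,x,x)$ does too. If $x$ or $z$ does not occur in $t(\bs,x,y,z)$, then \eqref{eq:maltsev} yields $g(\bs,x)\approx g(\bs,y)$. Assume that both occur. Some variable of $\bs$ must also occur, because the zigzag has no Maltsev polymorphism. So $t(\bs,x,y,y)$ has at least three variables, one of which is $y$. Only balanced identities of $\Sigma$ can be applied to such a term. By Lemma~\ref{lem:kelly}, every linear term equal to it contains $y$. But $g(\bs,x)$ does not, a contradiction.
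\end{proof}

\begin{cor}\label{cor:order}
Suppose that $\A$ pp-defines a reflexive antisymmetric relation $\le$ on $A$ that is connected as a graph. Then $\A$ and $\D(\A)$ satisfy the same linear idempotent sets of identities.
\end{cor}
\begin{proof}
Let polymorphisms $g,t$ of $\A$ satisfy \eqref{eq:maltsev}, and let $a\le b$. Then
\[
g(\bc,a)\le g(\bc,b)=t(\bc,b,a,a)\le t(\bc,b,b,a)=g(\bc,a).
\]
By connectivity, $g$ does not depend on its last variable. So any polymorphisms of $\A$ satisfying $\Sigma$ also satisfy $\partial\Sigma$, and Proposition~\ref{prop:suff} applies. The other direction holds because $\D(\A)$ pp-defines $\A$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:suff}}
Fix polymorphisms of $\A$ satisfying $\partial\Sigma$. They make $A$, $R$ and $P$ into algebras, and for each $i$ the paths straight at $i$ form a subalgebra of $P$. Since $|A|\ge2$, the set $\partial\Sigma$ is consistent.

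Write $\D(\A)=(D;E)$, $M=M_\Sigma$ and $\M=\M_\Sigma(\D(\A))$. \emph{Terms are taken modulo $\Sigma$, but supports are taken with respect to $\partial\Sigma$}: in this proof, $\supp$ means $\supp_{\partial\Sigma}$. We construct a homomorphism $\varphi\colon\M\to\D(\A)$ fixing $D$. For each term we choose first a level, then a path, and then a vertex on that path.

\subsubsection*{Choosing the level}
For $u\in M(D)$, replace each variable by its level to obtain $\lvl u\in M(\Z)$, and put
\[
\lambda(u)=\min\supp(\lvl u)\in\{0,\dots,h\}.
\]
For $e\in M(E)$, the term $\lvl\tau e$ is obtained from $\lvl\sigma e$ by adding $1$ to each variable. Hence $\lambda(\tau e)=\lambda(\sigma e)+1$.

Let $X_0=A$, $X_h=R$, and $X_l=P$ for $0<l<h$. Let $J=\Z\setminus\{0\}$, regarded as disjoint from these sets. Define $\kappa_l\colon D\to X_l\cup J$ by
\[
\kappa_l(v)=\begin{cases}
\lvl v-l&\text{if }\lvl v\ne l,\\
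v&\text{if }\lvl v=l\in\{0,h\},\\
\text{the path containing }v&\text{if }\lvl v=l\notin\{0,h\}.
\end{cases}
\]
The \emph{profile} of $u$ is $\bar u=\kappa_lu\in M(X_l\cup J)$, where $l=\lambda(u)$. The substitution sending $X_l$ to $l$ and $j\in J$ to $l+j$ turns $\bar u$ into $\lvl u$. So $\supp\bar u$ meets $X_l$, by Lemma~\ref{lem:supp}(iii).

Let $\alpha\colon P\cup J\to A\cup J$ and $\beta\colon P\cup J\to R\cup J$ be the two projections on $P$, extended by the identity on $J$. As maps on $E$ we have $\kappa_0\sigma=\alpha\kappa_1\tau$, $\kappa_h\tau=\beta\kappa_{h-1}\sigma$, and $\kappa_i\sigma=\kappa_{i+1}\tau$ for $i\in[k]$. Therefore the following hold for every edge $u\to v$ of $\M$.
\begin{enumerate}[label=(E\arabic*)]
\item If $\lambda(u)\in[k]$, then $\bar u=\bar v$.
\item If $\lambda(u)=0$, then $\bar u=\alpha\bar v$, and $\supp\bar v$ contains no negative integer.
\item If $\lambda(v)=h$, then $\bar v=\beta\bar u$, and $\supp\bar u$ contains no positive integer.
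\end{enumerate}
The assertions about signs hold because no edge of $\D(\A)$ ends below level $1$ or starts above level $h-1$.

\subsubsection*{Choosing the path}
Let $X$ be $A$ or $R$, and let $w\in M(X\cup J)$ have support meeting $X$. If $\supp w\subseteq X$, let $\val w$ be the value of $w$ in the algebra $X$. The values given to the variables in $J$ are irrelevant here, since this algebra satisfies $\partial\Sigma$. Otherwise, let $\val w$ be any fixed element of $X\cap\supp w$.

\begin{clm}\label{clm:path}
For each $g\in M(P\cup J)$ whose support meets $P$, there is $\pth g\in P$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pth g$ lies in the subalgebra generated by $P\cap\supp g$;
\item $\alpha(\pth g)=\val\alpha g$ if $\supp g$ contains no negative integer and $\supp\alpha g$ meets $A$;
\item $\beta(\pth g)=\val\beta g$ if $\supp g$ contains no positive integer and $\supp\beta g$ meets $R$.
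\end{enumerate}
\end{clm}
\begin{proof}
Substitute one fixed element of $P\cap\supp g$ for all variables in $J$, and evaluate $g$ in $P$. The result $g^\circ$ satisfies (i). Moreover, $\alpha g^\circ=\val\alpha g$ whenever $\supp\alpha g\subseteq A$, and $\beta g^\circ=\val\beta g$ whenever $\supp\beta g\subseteq R$. So $g^\circ$ will do if $\supp g\subseteq P$. It will also do if $\supp g$ contains integers of both signs.

Suppose that $\supp g$ contains positive integers but no negative ones. Then (iii) is void. Take $g^\circ$, unless $\supp\alpha g$ meets both $A$ and $J$. In that case
\[
\val\alpha g\in A\cap\supp\alpha g\subseteq\alpha(P\cap\supp g),
\]
and we take a path in $P\cap\supp g$ that starts at $\val\alpha g$. The remaining case is symmetric.
\end{proof}

The next claim is where Maltsev variables enter.

\begin{clm}\label{clm:straight}
Let $u_0\to u_1\to u_2\to u_3$ in $\M$, with $\lambda(u_1)=i\in[k]$. Then $\pth\bar u_1$ is straight at $i$.
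\end{clm}
\begin{proof}
Put $g=\bar u_1=\bar u_2$. By Claim~\ref{clm:path}(i), it suffices to show that a path $p$ that is not straight at $i$ does not lie in $\supp g$. Write $x$ for the variable $p$, and $g=g(\bs,x)$.

Choose $e\in M(E)$ with $\sigma e=u_1$ and $\tau e=u_2$. Form a linear term $t(\bs,x,y,z)$ from $e$ by the substitution
\[
(p_i,\hat p_i)\mapsto x,\qquad(\check p_i,\hat p_i)\mapsto y,\qquad(\check p_i,p_{i+1})\mapsto z,
\]
sending every other edge $\varepsilon$ to $\kappa_i\sigma\varepsilon=\kappa_{i+1}\tau\varepsilon$. None of these other edges is sent to $x$.

Let $\nu$ agree with $\kappa_i$, except that $\nu(\check p_i)=y$. Then $\nu u_1=\nu\sigma e=t(\bs,x,y,y)$. Since $u_1$ has an in-neighbour, it is also of the form $\tau e_0$. The vertex $\check p_i$ is not the target of any edge, so $\nu\tau e_0=\kappa_i\tau e_0=g$. Thus $\Sigma$ implies $t(\bs,x,y,y)\approx g(\bs,x)$.

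Similarly, let $\nu'$ agree with $\kappa_{i+1}$, except that $\nu'(\hat p_i)=y$. Then $\nu'u_2=t(\bs,y,y,x)$. Since $u_2$ has an out-neighbour and $\hat p_i$ has none, $\nu'u_2=g$. So $x$ is a Maltsev variable of $g$, and therefore $p\notin\supp g$.
\end{proof}

\subsubsection*{Choosing the vertex}
Let $u\in M(D)$ and $l=\lambda(u)$. If $l\in\{0,h\}$, put $\varphi(u)=\val\bar u$. Otherwise let $q=\pth\bar u$ and put
\[
\varphi(u)=\begin{cases}
\check q_l&\text{if $\check q_l$ exists, and $u$ has out-neighbours but no in-neighbours,}\\
\hat q_{l-1}&\text{if $\hat q_{l-1}$ exists, and $u$ has in-neighbours but no out-neighbours,}\\
q_l&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:nbrs}, a vertex of $D$ has an in- or out-neighbour in $\M$ exactly when it has one in $\D(\A)$. Its profile is a single variable. It follows that $\varphi$ fixes $D$.

Let $u\to v$ be an edge of $\M$. Suppose first that $\lambda(u)=0$, and let $q=\pth\bar v$. Then $\varphi(v)=q_1$, while $\varphi(u)=\val\alpha\bar v=q_0$ by (E2) and Claim~\ref{clm:path}(ii). The case $\lambda(v)=h$ is symmetric.

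Now let $\lambda(u)=i\in[k]$. By (E1), $u$ and $v$ are assigned the same path $q$. If $q$ is straight at $i$, then $(\varphi(u),\varphi(v))=(q_i,q_{i+1})$, which is an edge. If not, then $\varphi(u)\in\{q_i,\check q_i\}$ and $\varphi(v)\in\{\hat q_i,q_{i+1}\}$. The only non-edge among these four pairs is $(q_i,q_{i+1})$. It arises only if $u$ has an in-neighbour and $v$ has an out-neighbour, and Claim~\ref{clm:straight} excludes this. So $\varphi$ is a homomorphism. \qed

\subsection{Proof of Proposition~\ref{prop:nec}}
Suppose that the $i$th projection of $R$ is $A$. It is enough to show that if polymorphisms $g,t$ of $\D(\A)$ satisfy \eqref{eq:maltsev}, then $g(\bc,a)=g(\bc,b)$ for all $\bc\in A^n$ and all distinct $a,b\in A$.

Choose $\br^1,\dots,\br^n,\br\in R$ with $r^j_i=c_j$ and $r_i=b$. The paths $p^j=(c_j,\br^j)$ are straight at $i$, and $p=(a,\br)$ is not. Write $\mathbf p_l=(p^1_l,\dots,p^n_l)$. Let $\Q^-$ and $\Q^+$ be the parts of $\Q_{\{i\}}$ before and after segment $i$. Every path $q$ contains a walk of shape $\Q^-$ from $q_0$ to $q_i$, and one of shape $\Q^+$ from $q_{i+1}$ to $q_h$. Applying $g$, we obtain a walk of shape $\Q^-$ from $g(\bc,a)$ to $g(\mathbf p_i,p_i)$, and one of shape $\Q^+$ from $g(\mathbf p_{i+1},p_{i+1})$ to $g(\br^1,\dots,\br^n,\br)$. They are joined by the edge
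\[
g(\mathbf p_i,p_i)=t(\mathbf p_i,p_i,\check p_i,\check p_i)\to t(\mathbf p_{i+1},\hat p_i,\hat p_i,p_{i+1})=g(\mathbf p_{i+1},p_{i+1}).
\]
By \eqref{eq:walk}, $g(\bc,a)$ is the $i$th coordinate of $g(\br^1,\dots,\br^n,\br)$. That coordinate is $g(\bc,b)$. \qed

\section{Optimality of the construction}\label{sec:optimal}

\subsection{Maltsev variables in arbitrary digraphs}
For an $(n+1)$-ary operation $g$ on $G$ and a tuple $\bc=(\bc^1,\dots,\bc^N)\in(G^n)^N$, write
\[
g_\bc(x)=g(\bc^N,\dots g(\bc^2,g(\bc^1,x))\dots).
\]
For $N=0$ this is the identity map, and $\G^0$ is a single loop. The next lemma says that, after enough iteration, a Maltsev variable of a digraph satisfies every linear idempotent condition that unions of cycles satisfy. Kazda's theorem is the case in which $n=0$, $g$ is the identity map and $\Theta$ defines a majority operation. The induction through the digraph $\G^+$ is adapted from his proof \cite{Kaz}.

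\begin{lem}\label{lem:kazda}
Let $\Theta$ be a linear idempotent set of identities satisfied by every finite disjoint union of directed cycles, loops included. Let $\G=(G;E)$ be a finite digraph with polymorphisms $g,t$ satisfying \eqref{eq:maltsev}, where $\bs$ has length $n$. Then for some $N\ge0$ there is a homomorphism
\[
\mu\colon\G^{nN}\times\M_\Theta(\G)\to\G
\]
such that $\mu(\bc,v)=g_\bc(v)$ for all $\bc\in G^{nN}$ and $v\in G$.
\end{lem}
\begin{proof}
We use induction on $|G|$. If $\G$ is a disjoint union of directed cycles or has no edges, then $\G\models\Theta$ and we take $N=0$. Assume that neither is the case.

Consider the equivalence relation on $E$ generated by having the same source or the same target, and let $W$ be its set of classes. For $v\in G$, let $\out v$ be the class of the edges leaving $v$, and $\inn v$ the class of the edges entering $v$. Where there are no such edges, choose the value arbitrarily. Let $\G^+$ be the digraph on $W$ with an edge $\inn v\to\out v$ for each $v$ that has both in- and out-neighbours.

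Distinct classes have disjoint sets of sources and disjoint sets of targets. So $|W|\le|G|$, and equality would force all in- and out-degrees to be $1$. Hence $|W|<|G|$. Our equivalence relation is the join of the kernels of $\sigma$ and $\tau$, so it is compatible with the coordinatewise action of $g$ and $t$ on $E$. The induced operations on $W$ satisfy \eqref{eq:maltsev}. They are polymorphisms of $\G^+$, because $g$ and $t$ send pairs of consecutive edges to pairs of consecutive edges. Let $N$ and $\mu^+$ be given for $\G^+$ by induction.

For a vertex $w=(\bc,u)$ of $\X=\G^{nN}\times\M_\Theta(\G)$, put
\[
O(w)=\mu^+(\out\bc,\out u),\qquad I(w)=\mu^+(\inn\bc,\inn u).
\]
Since $\out\sigma=\inn\tau$ on $E$, we have $O(w)=I(w')$ whenever $w\to w'$.

We now choose $\nu(w)\in G$ subject to two requirements. If $w$ has an out-neighbour, then so does $\nu(w)$, and $\out\nu(w)=O(w)$. If $w$ has an in-neighbour, then so does $\nu(w)$, and $\inn\nu(w)=I(w)$. When $u\in G$ we take $\nu(w)=g_\bc(u)$, which meets the requirements by Lemma~\ref{lem:nbrs} and the defining property of $\mu^+$. Let $u\notin G$. If at most one requirement applies, it can be met because every class contains an edge. If both apply, then all entries of $\bc$ and all elements of $\supp_\Theta u$ have both in- and out-neighbours. By Lemma~\ref{lem:supp}(ii), $(\inn\bc,\inn u)\to(\out\bc,\out u)$ is then an edge of $(\G^+)^{nN}\times\M_\Theta(\G^+)$. So $I(w)\to O(w)$ in $\G^+$, and we let $\nu(w)$ be a vertex of $\G$ giving rise to this edge.

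If $w\to w'$ in $\X$, then an edge leaving $\nu(w)$ and an edge entering $\nu(w')$ lie in the same class. So there is a walk
\[
\nu(w)=a_0\to b_0\leftarrow a_1\to b_1\leftarrow\dots\leftarrow a_j\to b_j=\nu(w')
\]
with $j<|G|$. Let $\bd\to\bd'$ be any edge of $\G^n$. Applying $g(\bd,\cdot)$ to the $a$'s and $g(\bd',\cdot)$ to the $b$'s gives another walk of this form. If $j\ge1$, the new walk can be shortened by means of the edge
\[
g(\bd,a_0)=t(\bd,a_0,a_1,a_1)\to t(\bd',b_0,b_0,b_1)=g(\bd',b_1).
\]
After $|G|$ such steps a single edge remains. Therefore $\mu((\bc,\bd),u)=g_\bd(\nu(\bc,u))$, where $\bd$ now ranges over $(G^n)^{|G|}$, is the required homomorphism, with $N+|G|$ in place of $N$.
\end{proof}

For a symbol $f$ of $\Theta$, the lemma gives a polymorphism
\begin{equation}\label{eq:star}
f^*(\bc,x_1,\dots,x_m)=\mu(\bc,f(x_1,\dots,x_m))\quad\text{with}\quad f^*(\bc,x,\dots,x)=g_\bc(x).
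\end{equation}
It is idempotent if $g$ is.

We apply this to a symmetry condition. Let $p$ be a prime and $K=\Z_p^2$. Let $Y$ be the disjoint union of the $K$-sets $K/L$, where $L$ ranges over the subgroups of order $p$. Every element of $K$ fixes a point of $Y$, but no point is fixed by all of $K$. Actions with this property were used by Carvalho and Krokhin \cite{CK} to separate cyclic from symmetric operations. Let $\Theta_p$ say that $f$ is an idempotent operation, with arguments indexed by $Y$, such that
\[
f((x_y)_{y\in Y})\approx f((x_{\eta y})_{y\in Y})\qquad\text{for all }\eta\in K.
\]

\begin{lem}\label{lem:cycles}
Every finite disjoint union of directed cycles satisfies $\Theta_p$.
\end{lem}
\begin{proof}
Such a digraph is the graph of a permutation $\gamma$ of a set $G$. The group $\Z\times K$ acts on $G^Y$, with $\Z$ applying powers of $\gamma$ to the entries and $K$ permuting the coordinates. In each orbit choose a tuple $\bc$, and let $d>0$ be least such that $\gamma^d\bc=\bc\circ\eta$ for some $\eta\in K$. If $y$ is fixed by this $\eta$, then $\gamma^dc_y=c_y$. So $f(\gamma^j\bc\circ\eta')=\gamma^jc_y$, for $j\in\Z$ and $\eta'\in K$, is well defined on the orbit. This operation commutes with $\gamma$ and satisfies $\Theta_p$.
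\end{proof}

\subsection{A test structure}

\begin{prop}\label{prop:test}
Let $\Sigma$ be a finite linear idempotent set of identities, and let $\A$ be a template satisfying $\Sigma$. There is a core template $\B\models\Sigma$ with the following property: if $\B$ is pp-interpretable with parameters in a finite digraph satisfying $\Sigma$, then $\A\models\partial\Sigma$.
\end{prop}

The structure $\B$ will carry two group actions. An action of $\Z_p$ ensures that an essential Maltsev variable stays essential under iteration. An action of $K$ then conflicts with Lemma~\ref{lem:kazda}.

\begin{proof}
Let $n\ge1$ bound the arities of the symbols of $\Sigma$. Let $F$ be the set of all functions $A^{n+1}\to A$. Let $S\subseteq F$ consist of those that do not depend on the last variable, and put $T=F\setminus S$. Choose a prime $p>\max(n,2^{|T|+1})$, and identify $T$ with the subset $\{2^1,\dots,2^{|T|}\}$ of $\Z_p$. The differences of ordered pairs of distinct elements of $T$ are then pairwise distinct. Form the disjoint unions
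\[
C=(S\times\Z_p)\cup\Z_p,\qquad B=(S\times\Z_p)\cup(\Z_p\times Y).
\]
Let $b\mapsto b^\circ$ be the map $B\to C$ that forgets the $Y$-coordinate. The group $\Z_p$ acts on $C$ and on $B$ by translating the $\Z_p$-coordinate. The group $K$ acts on $B$ through $Y$, fixing $S\times\Z_p$ pointwise. Identify $S$ with $S\times\{0\}$, so that $F\subseteq C$. Two distinct translates $F+i$ and $F+j$ have at most one element in common.

The relations of $\B$ are:
\begin{enumerate}[label=(\arabic*)]
\item the graphs of the permutations in $\Z_p\times K$;
\item the kernel of $b\mapsto b^\circ$;
\item for all $\mathbf a,\mathbf a'\in A^{n+1}$, the preimages in $B$ of the relations
\[
\{(v,v')\in F^2\mid v(\mathbf a)=v'(\mathbf a')\},\quad\{(v_1,\dots,v_k)\in F^k\mid(v_1(\mathbf a),\dots,v_k(\mathbf a))\in R\};
\]
\item all singletons.
\end{enumerate}
By (4), $\B$ is a core. By (1) and (2), a polymorphism $f$ of $\B$ induces an operation $f^\circ$ on $C$ that commutes with translations. By (3), $f^\circ$ preserves $F$, and acts on it as the pointwise application of a polymorphism $f^A$ of $\A$.

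\subsubsection*{$\B$ satisfies $\Sigma$}
In this part, terms and supports are taken with respect to $\Sigma$. Suppose that a $p$-group acts on a set $X$, and that $X'\subseteq X$ is invariant. The stabilizer of $u\in M_\Sigma(X)$ permutes $\supp u$. This set has fewer than $p$ elements, so it is fixed pointwise. Working with orbit representatives, we can therefore choose an element of $X'\cap\supp u$ \emph{equivariantly}, for all $u$ for which this set is nonempty.

Fix polymorphisms of $\A$ satisfying $\Sigma$. Applied pointwise, they make $F$ an algebra with subalgebra $S$, and we copy this structure to each translate of $F$. Define $\psi\colon M_\Sigma(C)\to C$ as follows. If $\supp u\subseteq F+i$, evaluate $u$ in $F+i$. This is unambiguous, since a term whose support lies in two translates is equal to a variable. For all other $u$, let $\psi(u)$ be an equivariantly chosen element of $\supp u$. Then $\psi$ fixes $C$ and commutes with translations. Also, $\psi(u)\in S\times\Z_p$ whenever $\supp u\subseteq S\times\Z_p$.

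For $u\in M_\Sigma(B)$, let $v=\psi(u^\circ)$. If $v\in S\times\Z_p$, put $\varphi(u)=v$. Otherwise $\supp u^\circ$ meets $\Z_p$, so $\supp u$ meets $\Z_p\times Y$. Choose an element $(v',y)$ of this intersection, equivariantly with respect to $\Z_p\times K$, and put $\varphi(u)=(v,y)$. The map $\varphi$ fixes $B$, is equivariant, and satisfies $\varphi(u)^\circ=\psi(u^\circ)$. So the operations \eqref{eq:ops} preserve the relations (1)--(4), and $\B\models\Sigma$.

\subsubsection*{Interpreting $\B$ in a digraph}
Suppose that a finite digraph $\G\models\Sigma$ pp-interprets $\B$ with parameters. We use the same letter for an idempotent polymorphism of $\G$ and for the polymorphism it induces on $\B$. The polymorphisms of $\G$ witnessing $\Sigma$ yield, through $\B$, polymorphisms of $\A$ satisfying $\Sigma$. We show that these satisfy $\partial\Sigma$.

Suppose not. Then there is a linear term $g(s_1,\dots,s_n,x)$ with Maltsev variable $x$ such that $g^A\in T$. Let $\pi_1,\dots,\pi_n\in S$ and $\pi_{n+1}\in T$ be the projections $A^{n+1}\to A$. We have
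\[
g^\circ(\pi_1,\dots,\pi_n,\pi_{n+1})=g^A\in T\subseteq\Z_p.
\]
Translating this equation, we find for every $v\in\Z_p$ a tuple $\bd\in(S\times\Z_p)^n$ with $g^\circ(\bd,v)\in\Z_p$.

By Lemma~\ref{lem:cycles}, we may apply Lemma~\ref{lem:kazda} to $\G$, $g$ and $\Theta_p$. Let $N$ and $f^*$ be as in \eqref{eq:star}. Using the previous paragraph $N$ times, we get $\bc\in(S\times\Z_p)^{nN}$ with $g^\circ_\bc(0)\in\Z_p$. Consider the element
\[
b=f^*\bigl(\bc,((0,y))_{y\in Y}\bigr)\in B.
\]
By \eqref{eq:star}, $b^\circ=g^\circ_\bc(0)\in\Z_p$, so $b\in\Z_p\times Y$. On the other hand, each $\eta\in K$ commutes with $f^*$ and fixes the entries of $\bc$. So
\[
\eta b=f^*\bigl(\bc,((0,\eta y))_{y\in Y}\bigr)=b
\]
by the identities of $\Theta_p$. This is impossible, because $K$ has no fixed point in $Y$.
\end{proof}

\subsection{Proof of the equivalences in Theorem~\ref{thm:optimal}}\label{subsec:optproof}
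Proposition~\ref{prop:suff} shows that each of (b) and (c) implies (a). For (a)$\Rightarrow$(b), add equality to the template and apply Proposition~\ref{prop:nec}. Since $\D(\A)$ pp-defines $\A$, (a) implies (d). Proposition~\ref{prop:test} gives (d)$\Rightarrow$(b).

It remains to derive (c) from (a). By (b), the sets $\Sigma$ and $\partial\Sigma$ are satisfied by the same templates. The same is then true of all the digraphs $\D(\A)$, which are themselves templates, so (a) holds for $\partial\Sigma$. By induction, all of the sets $\Sigma\subseteq\partial\Sigma\subseteq\partial^2\Sigma\subseteq\cdots$ are satisfied by the same templates. So is their union $\Delta$, because a template admits only finitely many interpretations of the symbols of $\Sigma$. A derivation of \eqref{eq:maltsev} from $\Delta$ uses finitely many identities, whence $\partial\Delta=\Delta$. \qed

\section{First order reductions}\label{sec:FO}

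\noindent The problems $\CSP(\A)$ and $\CSP(A;R)$ are first order equivalent. In one direction we pad each constraint with new elements, and in the other we split each constraint into its factors.

Let $\X$ be an instance of $\CSP(A;R)$. The digraph $\Lambda(\X)$ consists of the set $X$ together with, for each constraint $(x_1,\dots,x_k)$, a new vertex $y$ and a new copy of $\Q_{\{i\}}$ from $x_i$ to $y$ for every $i\in[k]$. This digraph is first order definable from $\X$.

\subsection{Templates with equality}
Equality constraints are a familiar obstacle to first order reductions between CSPs, because they encode undirected reachability \cite{ABISV,LT}. Here we put that encoding to use.

\begin{prop}\label{prop:FOeq}
Let equality be a relation of the template $\A$. Then every problem with a logspace many-one reduction to $\CSP(\A)$ has a first order reduction to $\CSP(\A)$. If $\CSP(\A)$ has a no instance, then it is first order equivalent to $\CSP(\D(\A))$.
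\end{prop}
\begin{proof}
Let $\HH\mapsto\rho(\HH)$ be a logspace reduction. After adding isolated elements, we may assume that $\rho(\HH)$ has universe $H^d$ for a constant $d$. Let $R_j$ be an $m$-ary relation symbol of $\A$. Whether a tuple $\mathbf z\in(H^d)^m$ lies in $R_j^{\rho(\HH)}$ can be decided in logspace from $(\HH,\mathbf z)$. Undirected reachability is hard for logspace under first order reductions \cite{Imm}. So there is an undirected graph $\mathbb U_{j,\mathbf z}$ with two distinguished vertices, first order definable from $(\HH,\mathbf z)$, in which these vertices are connected exactly when $\mathbf z\in R_j^{\rho(\HH)}$.

Build an instance of $\CSP(\A)$ as follows, starting from the set $H^d$. For each $j$ and each $\mathbf z\in(H^d)^m$, add $m$ disjoint copies of $\mathbb U_{j,\mathbf z}$, with an equality constraint on every edge. If $s_i,t_i$ are the distinguished vertices of the $i$th copy, add the constraints $z_i=s_i$ for $i\in[m]$, and the constraint $R_j(t_1,\dots,t_m)$. When $\mathbf z\in R_j^{\rho(\HH)}$, this gadget imposes exactly $R_j(\mathbf z)$. Otherwise it imposes nothing, since $R_j^\A$ is nonempty. So the instance is equivalent to $\rho(\HH)$, and it is first order definable from $\HH$.

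If $\CSP(\A)$ has a no instance, then $\CSP(\D(\A))$ reduces to it in logspace \cite[Section~6]{BDJN}, and hence by a first order reduction. In the other direction, $\Lambda$ reduces $\CSP(A;R)$ to $\CSP(\D(\A))$, by \eqref{eq:walk}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:FO}(i)}\label{subsec:omega}
We may assume that $\A=(A;R)$. For a digraph $\HH$, let $\Gamma(\HH)$ be the structure on $H$ whose relation consists of the tuples $(x_1,\dots,x_k)$ such that, for some $y$, a walk of shape $\Q_{\{i\}}$ leads from $x_i$ to $y$ for every $i$. We construct a finite digraph $\Omega$ with
\begin{equation}\label{eq:adjoint}
\HH\to\Omega\iff\Gamma(\HH)\to\A.
\end{equation}
This is a case of the right adjoints of Foniok and Tardif \cite{FT} and of Dalmau, Krokhin and Opr\v sal \cite{DKO}. We give the short direct argument.

Each $\Q_{\{i\}}$ has $\ell=3k$ edges. A vertex of $\Omega$ is a pair $(a,U)$, where $a\in A$ and $U=(U_{i,j})_{i\in[k],\,0\le j\le\ell}$ is a family of subsets of $A$ such that
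\[
a\in U_{i,0}\text{ for all }i,\qquad U_{1,\ell}\times\dots\times U_{k,\ell}\subseteq R.
\]
Put $(a,U)\to(b,V)$ if the following holds for all $i\in[k]$ and $j\in[\ell]$: when the $j$th edge of $\Q_{\{i\}}$ points forward we have $U_{i,j-1}\subseteq V_{i,j}$, and when it points backward we have $V_{i,j-1}\subseteq U_{i,j}$.

Let $v\mapsto(a(v),U(v))$ be a homomorphism $\HH\to\Omega$. Following a walk of shape $\Q_{\{i\}}$ from $x$ to $y$ shows that $a(x)\in U_{i,\ell}(y)$. Hence $v\mapsto a(v)$ is a homomorphism $\Gamma(\HH)\to\A$. Conversely, let $a\colon\Gamma(\HH)\to\A$ be a homomorphism. Let $U_{i,j}(v)$ be the set of all $a(x)$ such that a walk along the first $j$ edges of $\Q_{\{i\}}$ leads from $x$ to $v$. Then $v\mapsto(a(v),U(v))$ is a homomorphism $\HH\to\Omega$. This proves \eqref{eq:adjoint}, so $\Gamma$ is a first order reduction of $\CSP(\Omega)$ to $\CSP(\A)$.

By considering levels, a walk of shape $\Q_{\{i\}}$ in $\Lambda(\X)$ must traverse one of the added paths from end to end, and that path must be a copy of $\Q_{\{i\}}$. So $\Gamma(\Lambda(\X))$ is $\X$ together with isolated elements. By \eqref{eq:adjoint}, $\Lambda$ reduces $\CSP(\A)$ to $\CSP(\Omega)$. The core of $\Omega$ is the required digraph. \qed

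\subsection{Proof of Theorem~\ref{thm:FO}(ii)}\label{subsec:limit}
Recall that a structure is congruence $3$-permutable if it has polymorphisms with
\[
f_1(x,y,y)\approx x,\qquad f_1(x,x,y)\approx f_2(x,y,y),\qquad f_2(x,x,y)\approx y.
\]

We use three known results. A finite template CSP that is not first order definable is hard for logspace under first order reductions, and so is not in $\mathrm{AC}^0$ \cite{LT}. If $\CSP(\G)$ is first order definable, then there is a finite set $\mathcal O$ of \emph{obstructions}, such that $\X\to\G$ exactly when no member of $\mathcal O$ maps to $\X$ \cite{Ats}. The members of $\mathcal O$ can be taken to be trees \cite{NT}.

\begin{lem}\label{lem:3perm}
Let $\G$ be a finite core digraph that is congruence $3$-permutable and has $\CSP(\G)$ in $\mathrm{AC}^0$. Then $\G$ is a loop or a transitive tournament on at most three vertices. In particular, $\G$ has a majority polymorphism.
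\end{lem}
\begin{proof}
We may take $\mathcal O$ to consist of oriented trees that are cores, with no homomorphisms between distinct members. Let $\T\in\mathcal O$. Any digraph $\X$ with $\X\to\T$ and $\T\not\to\X$ then maps to $\G$.

Suppose that $\T$ contains an oriented path with four edges, and let $u,v,w$ be its inner vertices, in order. Deleting the edges $uv$ and $vw$ leaves three subtrees $\T_u,\T_v,\T_w$, of which the first and the last contain an edge. Let $\X$ consist of $\T_u$, $\T_w$, two copies of $\T_v$, and two new vertices $c,d$. Write $x^1,x^2$ for the copies of $x\in T_v$. Add the edges $uv^1$, $cv^1$, $cv^2$, oriented like $uv$, and the edges $v^1d$, $v^2d$, $v^2w$, oriented like $vw$.

There is a natural homomorphism $\pi\colon\X\to\T$ with $\pi(c)=u$ and $\pi(d)=w$. Suppose that there were a homomorphism $\theta\colon\T\to\X$. As $\T$ is a core, we could assume that $\pi\theta$ is the identity. The neighbours of $u$ in $\T_u$ then force $\theta(u)=u$, and likewise $\theta(w)=w$. But neither $v^1$ nor $v^2$ is adjacent to both $u$ and $w$. So $\T\not\to\X$, and there is a homomorphism $\psi\colon\X\to\G$.

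Now map $\T_u$ and $\T_w$ by $\psi$, and send $x\in T_v$ to
\[
f_1(\psi x^1,\psi x^1,\psi x^2)=f_2(\psi x^1,\psi x^2,\psi x^2).
\]
The edge $uv$ is preserved because $\psi u=f_1(\psi u,\psi c,\psi c)$. The edge $vw$ is preserved because $\psi w=f_2(\psi d,\psi d,\psi w)$. Thus $\T\to\G$, a contradiction.

So each $\T\in\mathcal O$ has an edge that meets all of its other edges. Folding leaves shows that such a core is a directed path with at most three edges. Hence $\mathcal O$ is empty, or consists of one directed path with $j\le3$ edges. In the first case $\G$ is a loop. In the second, $\G$ is the transitive tournament on $j$ vertices, and the median is a majority polymorphism.
\end{proof}

Let $\A$ have domain $\{0,1\}$ and relations $\{0\}$, $\{1\}$ and $\{0,1\}^3\setminus\{(0,0,0)\}$. It is a core. An instance is unsatisfiable exactly when some element is constrained to be both $0$ and $1$, or all entries of a ternary constraint are constrained to be $0$. So $\CSP(\A)$ is first order definable. The polymorphisms $x\vee(y\oplus z)$ and $z\vee(x\oplus y)$ witness $3$-permutability. There is no majority polymorphism, since it would send the three unit vectors to $(0,0,0)$.

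If $\G$ is a core digraph whose CSP has a first order reduction to $\CSP(\A)$, then $\CSP(\G)$ is in $\mathrm{AC}^0$. By Lemma~\ref{lem:3perm}, either $\G$ is not $3$-permutable or it has a majority polymorphism. \qed

\section{Discussion}\label{sec:discussion}

\subsection*{An example}
Let $\Sigma_0$ say that $g,t,m$ are idempotent and that
\begin{gather*}
t(s,x,y,y)\approx g(s,x),\qquad t(s,y,y,x)\approx g(s,x),\\
m(s,s,z,x)\approx g(s,x),\qquad m(s,z,s,x)\approx g(s,x),\qquad m(z,s,s,x)\approx g(s,x).
\end{gather*}
No identity has more than three variables. The next proposition shows that the bound of two variables in $(*)$ cannot be raised.

\begin{prop}\label{prop:example}
Every structure with a majority polymorphism or a Maltsev polymorphism satisfies $\Sigma_0$. Every finite digraph satisfying $\Sigma_0$ is congruence meet-semidistributive. In particular, $\Sigma_0$ holds in the zigzag and is not preserved by $\D$.
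\end{prop}
\begin{proof}
Given a majority operation, let $g$ and $t$ be first projections, and let $m$ be the majority of its first three arguments. Given a Maltsev operation, let $g$ and $m$ be last projections, and let $t$ apply the Maltsev operation to its last three arguments.

Let $\G\models\Sigma_0$ be a finite digraph. Unions of directed cycles have a majority polymorphism, namely the operation returning $y$ if $y=z$ and $x$ otherwise. So Lemma~\ref{lem:kazda} gives an idempotent polymorphism $f^*$ of $\G$ with
\[
f^*(\bs,x,x,y)\approx f^*(\bs,x,y,x)\approx f^*(\bs,y,x,x)\approx g_\bs(x).
\]
These identities and $\Sigma_0$ cannot be satisfied together by linear combinations over a field. Indeed, the first three coefficients of $m$ would vanish, giving $g(s,x)=x$ and hence $g_\bs(x)=x$. But the last three coefficients of $f^*$ would vanish as well. A locally finite variety is congruence meet-semidistributive if it satisfies an idempotent Maltsev condition that fails in the variety of vector spaces over each finite field \cite[Theorem~9.10]{HM}. This proves the second assertion.

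The zigzag has a majority polymorphism \cite[Section~5]{BDJN}. The template $\A$ of three-variable linear equations over $\Z_2$ has a Maltsev polymorphism and is not meet-semidistributive. Since $\D(\A)$ pp-defines $\A$, it is not meet-semidistributive either. So $\A\models\Sigma_0$, but $\D(\A)\not\models\Sigma_0$.
\end{proof}

This example requires no assumption about interpretability. No translation to digraphs of any kind can agree with the template on both $\Sigma_0$ and meet-semidistributivity.

\subsection*{Templates that lose nothing}
For a core $\A$ as in Corollary~\ref{cor:order}, the results of \cite{BOP} show that $\A$ and $\D(\A)$ pp-construct each other. This applies to the usual Boolean templates for Horn satisfiability, $2$-satisfiability and directed unreachability, each of which pp-defines the order on $\{0,1\}$.

\subsection*{How far does optimality extend?}
The proof of Proposition~\ref{prop:test} uses the identity $f^*(\bs,x,\dots,x)\approx g_\bs(x)$, which is not linear. It therefore covers pp-interpretations, but not the more general pp-constructions of \cite{BOP}. \emph{Does Theorem~\ref{thm:optimal} remain true with ``pp-constructible'' in item \textup{(d)}?}

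For finite $\Sigma$, one can decide whether the identities of $\partial\Sigma$ follow from $\Sigma$, and whether a given template satisfies $\partial\Sigma$. Item (b) of that theorem, however, ranges over all templates. \emph{Is it decidable?}

\subsection*{First order reductions}
The template used for Theorem~\ref{thm:FO}(ii) has a first order definable CSP. We do not know whether this is the only reason that Theorem~\ref{thm:main}(i) needs equality. \emph{Are $\CSP(\A)$ and $\CSP(\D(\A))$ first order equivalent whenever $\CSP(\A)$ is not first order definable?}

\end{document}
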